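# A short complete proof that certain exponential integrals are generalized gamma convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behme, Maejima, Matsui and Sakuma gave a condition under which the exponential integral of a bivariate compound Poisson process is a generalized gamma convolution. Their proof rests on Bondesson's structure theory of hyperbolically completely monotone functions. We give a short proof that uses only the textbook representation theorems of Bernstein and Nevanlinna. Multiplying the random variable by a gamma variable makes its Laplace transform holomorphic on the cut plane. The modulus of this transform then increases along every semicircle, and this one fact yields Thorin's representation.

## 1. The theorem

The *generalized gamma convolutions* (GGCs) form the smallest class of laws on $[0,\infty)$ that contains the gamma laws and is closed under convolution and weak convergence. We write $L_X$ or $L_\rho$ for a Laplace transform.

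A smooth function $h$ is *completely monotone* (CM) on an interval if $(-1)^kh^{(k)}\ge0$ there for all $k\ge0$. For $g:(0,\infty)\to[0,\infty)$ and $u>0$, put
$$H_ug(w)=g(uv)\,g(u/v),\qquad w=v+v^{-1},\quad v>0 .$$
The function $g$ is *hyperbolically completely monotone* (HCM) if every $H_ug$ is CM on $(2,\infty)$. For example, a gamma density $f(x)=Cx^{\beta-1}e^{-\lambda x}$ is HCM, because $H_uf(w)=C^2u^{2\beta-2}e^{-\lambda uw}$.

Let $0<p<1$. Let $\rho_0$ and $\rho_1$ be probability measures on $(0,\infty)$ and $[0,\infty)$ respectively, with $\int\log^+y\,\rho_i(dy)<\infty$. Let $(\xi,\eta)$ be a bivariate compound Poisson process with jump law
$$p\,\delta_0(dx)\rho_0(dy)+(1-p)\,\delta_1(dx)\rho_1(dy).$$

**Theorem.** *Suppose that*
$$R(s)=\frac{(1-p)L_{\rho_1}(s)}{1-pL_{\rho_0}(s)}$$
*is HCM. Then for every $c>1$ the integral $V=\int_{(0,\infty)}c^{-\xi_{t-}}\,d\eta_t$ is a.s. finite, and its law is a GGC.*

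The case $c=e$ is the main theorem of [1] (Theorem 3.13). The extension to all $c>1$ is in Corollary 3.15(1) there.

### The best previously known proof

In [1], a functional equation for $L_V$ is derived from the strong Markov property and a geometric random sum. The proof then quotes Bondesson's theorem that an HCM Laplace transform belongs to a GGC ([3]; [4, Theorem 6.1.1]).

That citation contains the difficulty, and a complete proof has to deal with it. Indeed, let $X\ge 0$ have an HCM Laplace transform and a finite logarithmic moment. Take $\rho_0$ exponential with rate $b$ and $\rho_1=\rho_0*\mathcal L(X)$. Then $R(s)=L_X(s)/(1+s/((1-p)b))$ is HCM. Letting $c\to\infty$ and then $b\to\infty$ in the Theorem shows that $X$ is a GGC.

Bondesson's proof has three stages.

1. Every HCM *density* is a GGC [4, Theorem 5.1.2]. This requires continuing the Laplace transform of a general HCM density to the cut plane, a sign computation with complex parameters, and an argument excluding zeros.
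2. All HCM functions are classified [4, Theorem 5.3.1]. They are the functions $Cx^{\beta-1}h_1(x)h_2(1/x)$ for which each $-(\log h_i)'$ is a Stieltjes function. This uses stage 1, an approximation, and the closure of this family under limits.
3. Theorem 6.1.1 is read off from the classification.

This outline of the proofs is from memory. The statements and their numbers are as quoted in [2] and [6].

I know of no simpler complete proof. The later papers [2] and [7] quote Theorem 6.1.1. Bondesson and Simon [6] give a real-variable route to such representations, but they assume that all positive powers of the function are hyperbolically monotone, which is not known in advance here. Kloster [7] proves an analogue on the whole line, from a two-variable hypothesis, by the methods of [4].

### What is new

The statement is known. The contribution is a complete proof that needs neither the density theorem nor the classification. There are three simplifications.

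- **No analytic continuation has to be constructed.** We multiply the random variable itself by a gamma variable. The resulting transform $E(1+sX/n)^{-n}$ is visibly holomorphic on the cut plane. The limit $n\to\infty$ is then covered by the definition of a GGC.
- **One monotonicity statement replaces the complex computation and the argument about zeros.** The signs of the derivatives of $H_u\Phi$ propagate from $(2,\infty)$ to $(-2,2]$, where $H_u\Phi(2\cos\theta)=|\Phi(ue^{i\theta})|^2$. This is Lemma 1.
- **The functional equation takes one line.** We condition on the first jump of the pair $(\xi,\eta)$ instead of the first jump of $\xi$.

Several ingredients are borrowed. The use of Pick functions for GGCs goes back to Thorin [9] and Bondesson [4]. Lemma 2 and its hyperbolic substitution are Bondesson's [4], and the proof is included in full. The Taylor series step is the classical argument of Pringsheim and Landau. Approximation by a gamma factor tending to $1$ is a standard device, also used in [2], [4] and [7].

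## 2. Two textbook facts

Besides elementary probability and complex analysis, we use only the following.

**(B) Bernstein's theorem** [8, Theorem 1.4 and Corollary 1.6]. A function $h$ is CM on $(2,\infty)$ if and only if $h(w)=\int_{[0,\infty)}e^{-aw}\,\alpha(da)<\infty$ for $w>2$, with $\alpha$ a positive measure. CM functions are closed under products and finite pointwise limits.

It follows that HCM functions are closed under products, finite pointwise limits and rescaling of the argument. It also follows that a convergent positive integral of CM functions is CM, since the bound $|h^{(k)}(w)|\le k!\,\delta^{-k}h(w-\delta)$ justifies differentiating under the integral sign.

**(N) Nevanlinna's representation** [8, Theorem 6.2]. Let $D=\mathbb C\setminus(-\infty,0]$. Suppose that $\psi$ is holomorphic on $D$, that $\psi\ge0$ on $(0,\infty)$, and that $\operatorname{Im}\psi(s)\ge0$ when $\operatorname{Im}s>0$. Then
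$$\psi(s)=b+as+\int_{(0,\infty)}\frac{s}{s+x}\,U(dx),$$
where $a,b\ge0$ and $U$ is a positive measure with $\int(1+x)^{-1}U(dx)<\infty$.

## 3. The proof

**Lemma 1.** *Let $\Phi$ be the Laplace transform of a probability law on $[0,\infty)$. If $\Phi$ is HCM and extends holomorphically to $D$, then the law is a GGC.*

*Proof.* Fix $u>0$. For $w\in\mathbb C\setminus(-\infty,-2]$, the two solutions $v,1/v$ of $v+v^{-1}=w$ lie in $D$. So $h(w)=\Phi(uv)\Phi(u/v)$ is well defined there. It is holomorphic for $w\ne2$, where the solutions are distinct. It is continuous at $w=2$, and hence holomorphic there too.

By hypothesis $h$ is CM on $(2,\infty)$. Let $w_0\ge-2$ be the least number such that $h$ is CM on $(w_0,\infty)$. If $w_0>-2$, then near $w_0$
$$h(w)=\sum_{k\ge0}\frac{(-1)^kh^{(k)}(w_0)}{k!}\,(w_0-w)^k ,$$
and the coefficients are nonnegative by continuity. Termwise differentiation shows that $h$ remains CM a little to the left of $w_0$, a contradiction. So $w_0=-2$, and in particular $h$ is nonincreasing on $(-2,2]$. Since $\Phi(\bar s)=\overline{\Phi(s)}$, we conclude that
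$$|\Phi(ue^{i\theta})|^2=h(2\cos\theta)\quad\text{is nondecreasing in }\theta\in[0,\pi). \tag{1}$$

As $\Phi(u)>0$ for every $u>0$, statement (1) shows that $\Phi$ has no zeros in $D$. Thus $\psi(s)=-s\Phi'(s)/\Phi(s)$ is holomorphic on $D$, and it is nonnegative on $(0,\infty)$. By (1) again,
$$\operatorname{Im}\psi(ue^{i\theta})=\frac{\partial}{\partial\theta}\log|\Phi(ue^{i\theta})|\ge0,\qquad0<\theta<\pi .$$
So (N) applies. Since $\Phi(0+)=1$, we have $\int_0^s\psi(t)\,dt/t=-\log\Phi(s)<\infty$. This forces $b=0$ and gives Thorin's representation
$$-\log\Phi(s)=as+\int_{(0,\infty)}\log(1+s/x)\,U(dx).$$

Finally, approximate $as$ by $m\log(1+as/m)$, and approximate $x\mapsto1/x$ by an increasing sequence of nonnegative simple functions. This exhibits $\Phi$ as a pointwise limit of finite products $\prod_j(1+c_js)^{-\beta_j}$. These are Laplace transforms of gamma convolutions, so the law is a GGC. ∎

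**Lemma 2.** *Let $X\ge0$ and $A>0$ be independent. If $\varphi=L_X$ is HCM and $A$ has an HCM density $f$, then $\Phi=L_{AX}$ is HCM.*

*Proof.* Fix $u>0$ and write $w=v+v^{-1}$. We have
$$\Phi(uv)\Phi(u/v)=\int_0^\infty\!\!\int_0^\infty\varphi(uvx)\,\varphi(uy/v)\,f(x)f(y)\,dx\,dy .$$
Substitute $x=rz$, $y=r/z$, with Jacobian $2r/z$. The integral becomes $\int_0^\infty2rJ_r\,dr$, where
$$J_r=\int_0^\infty H_{ur}\varphi\Big(vz+\frac1{vz}\Big)\,H_rf\Big(z+\frac1z\Big)\frac{dz}z .$$

Apply (B) to both factors. By Tonelli's theorem, $J_r$ is a positive mixture over $a,b\ge0$, with mixing measure independent of $v$, of the integrals
$$\int_0^\infty\exp\Big(-(av+b)z-\frac{a/v+b}{z}\Big)\frac{dz}z=\int_0^\infty\exp\Big(-t-\frac{a^2+b^2+abw}{t}\Big)\frac{dt}t .$$
Here we substituted $t=(av+b)z$. If $a=b=0$, both sides are $+\infty$.

So $J_r$ is a positive mixture of functions $e^{-\lambda w}$ with $\lambda\ge0$. For almost every $r$ it is finite at $w=2$, because $\Phi(u)^2<\infty$, and it is then CM on $(2,\infty)$. Hence the finite integral $H_u\Phi=\int_0^\infty2rJ_r\,dr$ is CM. ∎

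**Lemma 3.** *If $X\ge0$ and $L_X$ is HCM, then $X$ is a GGC.*

*Proof.* Let $G_n$ be a gamma variable with shape $n$ and rate $n$, independent of $X$. Then
$$L_{G_nX}(s)=E\,(1+sX/n)^{-n}.$$
This function is HCM by Lemma 2. It is holomorphic on $D$ because the integrand is holomorphic and locally uniformly bounded there. Indeed, for $x\ge0$ and $\theta=\arg s\in(-\pi,\pi)$,
$$|1+sx|\ge\operatorname{Re}\big(e^{-i\theta/2}(1+sx)\big)\ge\cos(\theta/2).$$
By Lemma 1, $G_nX$ is a GGC. Since $G_n\to1$ in probability, so is $X$. ∎

*Proof of the Theorem.* Let $(I_k,Y_k)$, $k\ge1$, be the successive jumps of $(\xi,\eta)$. They are i.i.d., and
$$V=\sum_{k\ge1}c^{-(I_1+\dots+I_{k-1})}Y_k .$$
Almost surely, $(I_1+\dots+I_k)/k\to1-p>0$ by the strong law, and $(\log^+Y_k)/k\to0$ by the Borel–Cantelli lemma. So $V<\infty$ a.s. by the root test.

Splitting off the first term gives $V=Y_1+c^{-I_1}V'$, where $V'$ is a copy of $V$ independent of $(I_1,Y_1)$. Conditioning on $I_1$,
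$$L_V(s)=pL_{\rho_0}(s)L_V(s)+(1-p)L_{\rho_1}(s)L_V(s/c).$$
That is, $L_V(s)=R(s)L_V(s/c)$. Iterating and using $L_V(0+)=1$, we get
$$L_V(s)=\prod_{j\ge0}R(c^{-j}s).$$
This function is HCM, so $V$ is a GGC by Lemma 3. ∎

## 4. Complement: the case of independent components

The proof of the Theorem is complete. We add that the same lemmas give the perpetuity criterion of [1, Lemma 3.1], for which [1] quotes two further theorems from [4].

The *extended* GGCs (EGGCs) are defined like the GGCs, starting from the gamma laws and their reflections.

**Corollary.** *Let $A_0,B_0,A_1,B_1,\dots$ be independent, with $A_k\overset d=A$ and $B_k\overset d=B$. Suppose that $Z=\sum_{k\ge0}A_0\cdots A_{k-1}B_k$ converges a.s., and take $A$ independent of $Z$.*

*(a) If $A$ has an HCM density and $B$ is a GGC, then $Z$ and $AZ$ are GGCs.*

*(b) Let $A=\sqrt X\,N$, where $X$ has an HCM density and $N$ is an independent standard normal variable. If $B$ is a symmetric EGGC, then so are $Z$ and $AZ$.*

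*Proof.* The partial sums satisfy $Z_n\overset d=B+AZ_{n-1}$, with independent variables on the right. So it suffices to show that multiplication by an independent $A$ preserves the class in question.

(a) For $g(s)=(1+s/\lambda)^{-\beta}$, the function $H_ug(w)=(1+u^2/\lambda^2+uw/\lambda)^{-\beta}$ is CM. By closure under products and limits, every GGC has an HCM Laplace transform. Now apply Lemmas 2 and 3.

(b) We first check that the characteristic functions $\chi$ of symmetric EGGCs are exactly the functions $L_W(t^2)$ with $W$ a GGC. Each of the following holds for the generating gamma laws and is preserved under convolution and weak limits:

- If $W$ is a GGC, then $L_W(t^2)$ is the characteristic function of a symmetric EGGC. For gamma $W$, this is a difference of two i.i.d. gamma variables.
- If $\chi$ belongs to an EGGC, then $|\chi(t)|^2=L_W(t^2)$ for some GGC $W$.
- If $W$ is a GGC, then $L_W^{1/2}$ is the Laplace transform of a GGC.

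For a symmetric EGGC, $\chi$ is real and continuous, and it has no zeros by the second statement. So $\chi=|\chi|$, and the description follows.

Now let $Y$ have characteristic function $L_W(t^2)$. Then $AY$ has characteristic function $L_{XN^2W}(t^2)$, with independent factors. Since $N^2$ is a gamma variable, the product property proved in (a), applied twice, shows that $XN^2W$ is a GGC. ∎

Splitting at the jump times, as in [1], writes the exponential integral as $Z$ in Propositions 3.2 and 4.2 of [1], and as $AZ$ in Propositions 3.11 and 4.8. So the Corollary gives the distributional conclusions of all four propositions. Their convergence criteria are not revisited here.
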